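\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{recollect}[thm]{Recollection}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}

\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\Gr}{\mathbb G_{(r)}}
\newcommand{\cC}{\mathfrak C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Loc}{Loc}

\begin{document}

\title[Induced modules and tensor ideals]{Induced Modules and Tensor Ideals for Algebraic Groups}
\author{Claude}
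\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bG$ be a linear algebraic group over a field of characteristic $p>0$. E.~Friedlander classified the $(r)$-complete thick tensor ideals of $stmod(\bG)$ and the $(r)$-complete localizing tensor ideals of $StMod(\bG)$ by their supports, as a consequence of the stratification theorem for finite group schemes.

We give a direct proof. We show by elementary means that, over an algebraically closed field, the trivial module for an infinitesimal group scheme other than $\bG_{a(s)}$ is built from modules induced from proper subgroup schemes defined over extension fields. Induction on the order then reduces both classifications to the Jordan normal form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of the classification theorems which conclude E.~Friedlander's study \cite{F} of supports for a linear algebraic group $\bG$. Friedlander attaches to a bounded complex $C^\bu$ of rational $\bG$-modules a subset $\Pi(\bG)_{C^\bu}$ of the space of $\pi$-points of the Frobenius kernels $\Gr$, and he introduces stable categories $stmod(\bG)$ and $StMod(\bG)$ on which this support is defined. A tensor ideal in either category is $(r)$-complete if membership can be tested after restriction to the $\Gr$. The theorems in question \cite[Thms 7.5, 7.10]{F} assert that the $(r)$-complete thick tensor ideals of $stmod(\bG)$, and the $(r)$-complete localizing tensor ideals of $StMod(\bG)$, correspond bijectively to the unions of supports of objects of the respective category.

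In \cite{F} these theorems are deduced from the classifications for finite group schemes, \cite[Thm 6.3]{FP} and \cite[Thm 10.1]{BIKP}, where nearly all of the work lies. The proof in \cite{BIKP}, which also repairs a gap in \cite{FP}, starts from the finite generation of cohomology \cite{FS} and the detection of projectivity by $\pi$-points (see \cite{SFB}, \cite{Be}, \cite{P}). It identifies $\pi$-point support with a support defined by local cohomology functors and applies a local-to-global principle. It then treats the closed points of $\Proj H^*(G,k)$ using cosupport, and reduces the other points to closed ones by a construction of generic points.

Our argument uses none of these steps, nor the tensor product formula for supports, Rickard idempotents, Dade's lemma or Steenrod operations. It proves one generation statement and then proceeds by induction on the order of an infinitesimal group scheme. Cohomology appears only in degrees at most $3$.

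We outline the contents. Section \ref{sec:prelim} states the standard facts that we quote. The generation statement is Theorem \ref{thm:generation} of Section \ref{sec:generation}. Its main source is Proposition \ref{prop:projective}: if an infinitesimal group scheme acts on $\bP^n$ without fixed points, then the \v Cech complex builds the trivial module from modules induced from stabilizers. This applies to $\bP(V)$ for a simple module $V$ of dimension greater than $1$, and also to an action of $\bG_{a(1)}^{\times 2}$ on $\bP^{p-1}$. The remaining unipotent groups are handled by one relation in $H^3$. In Section \ref{sec:building} we deduce Theorem \ref{thm:building}, which says when one module for an infinitesimal group scheme is built from others. Both classifications follow at once in Section \ref{sec:classify}, where they appear as Theorem \ref{thm:main}.

Several of our ideas have precedents. Theorems \ref{thm:generation} and \ref{thm:building} are, as statements, consequences of \cite{BIKP}; our contribution is their proof. The first is an analogue of theorems of L.~Chouinard \cite{Ch} and J.~Carlson \cite{Ca} for finite groups. The closest earlier arguments are those of A.~Suslin, E.~Friedlander and C.~Bendel \cite{SFB}, of Bendel \cite{Be}, and of J.~Pevtsova \cite{P}, who prove detection theorems using flag varieties and induction on the order. In particular, Proposition \ref{prop:relation} follows the opening of the proof of \cite[Thm 1.6]{SFB}, itself modelled on J.-P.~Serre's theorem \cite{Se}. Building a ring from its residue fields is an idea of A.~Neeman \cite{N1}, and changing the coproduct goes back to \cite{AS}. The algebra in Proposition \ref{prop:free} is a noncommutative form of a familiar device for splitting an extension (see \cite{De}). The principle that a classification descends along functors whose right adjoints generate is developed in general in \cite{BHSZ}. We have not seen elsewhere the use of $\bP^{p-1}$ in place of Dade's lemma, or of Proposition \ref{prop:free} in place of Steenrod operations.

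Two points of formulation need mention. First, the definition of $\Pi(\bG)_{C^\bu}$ for infinite dimensional modules presupposes that equivalent $\pi$-points give the same test \cite[Thm 4.6]{FP}. We quote this for that purpose only, as our arguments concern individual $\pi$-points. Second, \cite[Thm 7.10]{F} is worded for localizing subcategories, although its proof concerns tensor ideals. We show in Section \ref{sec:remarks} that the tensor condition cannot be omitted.

Throughout, $k$ is a field of characteristic $p>0$, and modules may be infinite dimensional. The letter $H$ denotes a finite group scheme over $k$, with group algebra $kH$ and order $\dim_k kH$. We regard $\bG_{a(0)}$ as the trivial group.

\section{Localizing classes and $\pi$-points}
\label{sec:prelim}

In this section we fix terminology and recall the general facts to be used. Projective and injective $H$-modules coincide. We write $StMod(H)$ and $stmod(H)$ for the stable categories of all $H$-modules and of finite dimensional $H$-modules.

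\begin{defn}
\label{defn:loc}
A class of $H$-modules is \emph{localizing} if it contains the projective modules, is closed under direct sums, and contains all three terms of a short exact sequence whenever it contains two. It is an \emph{ideal} if it is also closed under tensoring with arbitrary modules. We denote by $\Loc(\cN)$ and $\Loc^\otimes(\cN)$ the localizing class and the localizing ideal generated by a class $\cN$.
\end{defn}

Localizing classes are the classes of objects of localizing subcategories of $StMod(H)$. They are closed under summands, by the Eilenberg swindle. They are closed under countable increasing unions, by the sequence $0\to\bigoplus M_i\to\bigoplus M_i\to\bigcup M_i\to 0$. An exact functor which preserves direct sums and projectives carries $\Loc(\cN)$ into the localizing class generated by the image of $\cN$. In particular, $\Loc^\otimes(\cN)$ is generated as a localizing class by the modules $N\otimes W$ with $N\in\cN$. Since every module has a finite filtration with semisimple layers, it suffices here to take $W$ simple. Hence
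\begin{equation}
\label{eqn:unipotent}
\Loc^\otimes(\cN)\ =\ \Loc(\cN)\qquad\text{if $H$ is unipotent.}
\end{equation}

\begin{recollect}
\label{recollect:ind}
Let $H'\subset H$ be a subgroup scheme. Then $kH$ is free over $kH'$. The right adjoint $\ind_{H'}^H$ of restriction is exact, preserves direct sums and projectives, and satisfies the tensor identity $M\otimes\ind_{H'}^H V\simeq\ind_{H'}^H(M\otimes V)$. See \cite[I.3, I.5.13, I.8]{J}.

An $H$-module with a compatible $k[H/H']$-module structure is isomorphic to $\ind_{H'}^H V$, where $V$ is its fibre at the base point of $H/H'$. This is faithfully flat descent along $H\to H/H'$; see \cite{CPS}.
\end{recollect}

\begin{recollect}
\label{recollect:pi}
A \emph{$\pi$-point} of $H$ is a flat map of $K$-algebras $\alpha\colon K[t]/t^p\to KH$, for some field extension $K/k$, which factors through the group algebra of an abelian unipotent subgroup scheme of $H_K$ \cite{FP}. We say that an $H$-module $M$ is \emph{free at $\alpha$} if $\alpha^*(M_K)$ is a free $K[t]/t^p$-module. Any $\pi$-point of a subgroup scheme $H'\subset H_K$ is a $\pi$-point of $H$, since $KH$ is free over $KH'$.

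Two $\pi$-points are equivalent if the same finite dimensional modules are free at both, and $\Pi(H)$ is the set of equivalence classes. By \cite[Thm 4.6]{FP}, freeness of an arbitrary module at $\alpha$ depends only on the class of $\alpha$.
\end{recollect}

\begin{recollect}
\label{recollect:triangulated}
We need two formal facts about triangulated categories.
\begin{enumerate}
\item The functor $M\mapsto M[0]$ identifies $StMod(H)$ with the quotient of the bounded derived category $D^b(Mod(H))$ by the bounded complexes of projective modules. The same holds for $stmod(H)$ and $D^b(mod(H))$. These are cases of a theorem on Frobenius categories; see \cite{KV}, \cite[Thm 2.1]{R}, \cite[\S4.4]{Kr}.
\item If $\cN$ consists of finite dimensional modules, then any finite dimensional module in $\Loc(\cN)$ lies in the thick subcategory of $stmod(H)$ generated by $\cN$. This holds for compact objects in general \cite[Lem 2.2]{N2}.
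\end{enumerate}
The identifications in (1) respect tensor products. They commute with the functors $M\mapsto\alpha^*(M_K)$, which are exact and preserve projectives. We call a bounded complex $C^\bu$ \emph{free at $\alpha$} if $\alpha^*(C^\bu_K)$ is quasi-isomorphic to a bounded complex of free modules. This holds if and only if the module corresponding to $C^\bu$ under (1) is free at $\alpha$.
\end{recollect}

\section{Generation by induced modules}
\label{sec:generation}

In this section $H$ is infinitesimal. We give two criteria, Propositions \ref{prop:projective} and \ref{prop:free}, for the trivial module to be built from induced modules, and we combine them in Theorem \ref{thm:generation}.

\begin{defn}
\label{defn:I}
We denote by $\cI(H)$ the localizing class generated by the modules $\ind_{H'}^{H_K}V$, regarded as $H$-modules by restriction of scalars. Here $K/k$ is any field extension, $H'\subsetneq H_K$ is any proper subgroup scheme, and $V$ is any $H'$-module. By the tensor identity, $\cI(H)$ is an ideal.
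\end{defn}

\begin{prop}
\label{prop:projective}
Suppose that $H$ acts on $\bP^n$, and that $H_K$ fixes no $K$-point of $\bP^n$ for any algebraically closed extension $K/k$. Then $k\in\cI(H)$.
\end{prop}

\begin{proof}
Since $H$ is infinitesimal, every open subscheme of $\bP^n$ is $H$-stable. The \v Cech complex of the structure sheaf for the standard covering is therefore a finite resolution of $k$ by $H$-modules. Its terms are sums of rings of the form
$$A\ =\ k[x_1,\ldots,x_n][(x_1\cdots x_m)^{-1}],\qquad 0\le m\le n,$$
so it suffices to show that $A\in\cI(H)$.

Choose a power $q$ of $p$ such that $f^q=0$ for all $f$ in the augmentation ideal of $k[H]$. The $q$-th power of any element of $A$ is then invariant. Thus $H$ acts trivially on the subring
$$B\ =\ k[x_1^q,\ldots,x_n^q][(x_1\cdots x_m)^{-q}],$$
over which $A$ is free. So $A\otimes_B-$ is an exact functor from $B$-modules to $H$-modules which preserves direct sums.

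The ring $B$ is regular of dimension $n$, so it has a finite injective resolution. The terms are direct sums of injective hulls of modules $B/\fp$ with $\fp$ prime. Such a hull is the union of the submodules annihilated by $\fp,\fp^2,\ldots$, and the successive quotients are vector spaces over the residue field $\kappa(\fp)$ \cite[\S\S18, 19]{M}. It therefore suffices to show that $A\otimes_B\kappa(\fp)\in\cI(H)$. If $K$ is an algebraic closure of $\kappa(\fp)$, this module is a summand of
$$\bar A\ =\ A\otimes_BK\ =\ K[x_1,\ldots,x_n]/\big((x_1-a_1)^q,\ldots,(x_n-a_n)^q\big),$$
for suitable $a_i\in K$.

Now $\Spec\bar A$ is an $H_K$-stable subscheme of $\bP^n_K$ supported at one $K$-point. The stabilizer $H'$ of this point is a proper subgroup scheme, by hypothesis. Its orbit $H_K/H'$ is a closed subscheme of $\Spec\bar A$, defined by a nilpotent $H_K$-stable ideal $J$. Each $J^i/J^{i+1}$ has a compatible $K[H_K/H']$-module structure, so it is induced from $H'$ by Recollection \ref{recollect:ind}. Hence $\bar A\in\cI(H)$.
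\end{proof}

The second criterion is stated in terms of two elementary operations on cohomology.

\begin{recollect}
\label{recollect:bockstein}
The ring $H^*(H,k)$ is computed by the Hochschild complex $C^n=k[H^{\times n}]$, with differential $\delta$. In particular, $H^1(H,k)=\Hom(H,\bG_a)$. Raising cochains to the $p$-th power induces a $p$-semilinear ring endomorphism $F$ of $H^*(H,k)$. It is nilpotent in positive degrees, because $H$ is infinitesimal.

Taking Witt vectors of length $2$ of each ring $C^n$ gives a differential graded ring $W_2(C^*)$ and an exact sequence of complexes
$$0\ \to\ C^*\ \stackrel{V}{\to}\ W_2(C^*)\ \to\ C^*\ \to\ 0.$$
Its connecting map is the Bockstein $\beta$. Thus $\delta[f]=V(\beta f)$ for a cocycle $f$ with Teichm\"uller lift $[f]$. Both $F$ and $\beta$ are natural in $H$, and
\begin{equation}
\label{eqn:bockstein}
F\beta=\beta F,\qquad \beta\beta=0,\qquad \beta(xy)=\beta(x)F(y)+(-1)^{\deg x}F(x)\beta(y).
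\end{equation}
The first identity holds because the $p$-th power map on Witt components is an endomorphism of the exact sequence. For the second, note that in $W_3(C^*)$ we have $\delta[f]=V(z)$, where $z$ is a cocycle of $W_2(C^*)$ lifting $\beta f$. The third is the Leibniz rule for $[f\cup g]=[f]\cup[g]$, together with the identity $V(u)[v]=V(uv^p)$.

For $\bG_{a(s)}=\Spec k[T]/T^{p^s}$, the classes $\lambda_i=T^{p^i}$ with $0\le i<s$ form a basis of $H^1$. The classes $\beta(\lambda_i)$, together with the $\lambda_i\lambda_j$ for $i<j$, form a basis of $H^2$. This holds for all $p$ \cite[I.4.27]{J}.
\end{recollect}

\begin{prop}
\label{prop:free}
Suppose that $\mu,\chi\in H^1(H,k)$ and $j\ge0$ satisfy
\begin{equation}
\label{eqn:relation}
\chi\ne0,\qquad F\chi=0,\qquad F^j\mu=\chi,\qquad \mu\cdot\beta(\chi)=0.
\end{equation}
Then $k\in\cI(H)$.
\end{prop}

\begin{proof}
The class $\chi$ is a surjection $H\to\bG_{a(1)}$. The module $P=k[x]/x^p$ with action $g\cdot x=x+\chi(g)$ is induced from the trivial module for $\ker\chi$, so $P\in\cI(H)$. Over $\bG_{a(1)}$ the module $P$ is free of rank one, and the sequence
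$$0\ \to\ k\ \to\ P\ \stackrel{d/dx}{\longrightarrow}\ P\ \to\ k\ \to\ 0$$
represents a generator of the line $H^2(\bG_{a(1)},k)$. Over $H$ it therefore represents $\beta(\chi)$, up to a nonzero scalar. Consequently the cone of $\beta(\chi)\colon k\to\Omega^{-2}k$ in $StMod(H)$ is built from two shifts of $P$, and so lies in $\cI(H)$.

Represent this map by the inclusion of a trivial submodule $ke\subset W$, where $W$ is the sum of $\Omega^{-2}k$ and an injective module. Then $W/ke\in\cI(H)$. The image of $\mu$ in $H^1(H,W)\simeq H^3(H,k)$ is $\mu\cdot\beta(\chi)=0$. So there is some $w\in W$ with $g\cdot w=w+\mu(g)e$ for all points $g$ of $H$.

Let $R$ be the quotient of the tensor algebra of $W$ by the relation $e=1$; the group scheme $H$ acts on $R$ by algebra automorphisms. If we extend $e$ to a basis of $W$, then $R$ is the free algebra on the other basis vectors. The filtration of $R$ by degree thus has layers $(W/ke)^{\otimes n}$, $n\ge0$. Since $\cI(H)$ is an ideal, it follows that $R/k\in\cI(H)$.

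In $R$ we have $g\cdot w=w+\mu(g)$, where $\mu(g)$ is a scalar. Hence $y=w^{p^j}$ satisfies $g\cdot y=y+\chi(g)$. The linear map $\phi\colon P\to R$ given by $x^i\mapsto y^i$ for $0\le i<p$ is therefore a map of $H$-modules, and $\phi(1)=1$. The composition
$$R\ \to\ P\otimes R\ \to\ R,\qquad a\mapsto1\otimes a,\quad f\otimes a\mapsto\phi(f)a,$$
is the identity, so that $R\in\cI(H)$. As $R$ and $R/k$ both lie in $\cI(H)$, so does $k$.
\end{proof}

\begin{prop}
\label{prop:relation}
Let $k$ be algebraically closed and let $H$ be unipotent. Assume that $H$ is not isomorphic to $\bG_{a(s)}$ for any $s\ge0$ and has no quotient isomorphic to $\bG_{a(1)}^{\times2}$. Then there exist $\mu,\chi,j$ satisfying \eqref{eqn:relation}.
\end{prop}

\begin{proof}
Since $H$ is unipotent and nontrivial, $H^1(H,k)\ne0$. The kernel of the nilpotent operator $F$ on this space is $\Hom(H,\bG_{a(1)})$. Two linearly independent elements of the kernel would define a surjection onto $\bG_{a(1)}^{\times2}$, because every proper subgroup scheme of $\bG_{a(1)}^{\times2}$ is killed by a nonzero linear form. So the kernel is a line. As $k$ is perfect, $F$ has a single Jordan block: $H^1(H,k)$ has a basis $\lambda,F\lambda,\ldots,F^{s-1}\lambda$ with $F^s\lambda=0$.

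Thus $\lambda$ is a homomorphism $H\to\bG_{a(s)}$. It induces an isomorphism on $H^1$, and it is surjective because it does not factor through $\bG_{a(s-1)}$. Its kernel $H'$ is nontrivial by hypothesis. The five-term exact sequence \cite[I.6.10]{J} identifies $H^1(H',k)^{\bG_{a(s)}}$ with
$$Z\ =\ \ker\{\lambda^*\colon H^2(\bG_{a(s)},k)\to H^2(H,k)\}.$$
Since $H'$ and $\bG_{a(s)}$ are unipotent, $Z\ne0$. Since $Z$ is stable under $F$, it contains a class $\xi\ne0$ with $F\xi=0$.

Put $\chi=\lambda_{s-1}$, identifying $H^1(\bG_{a(s)},k)$ with $H^1(H,k)$. On the basis of $H^2(\bG_{a(s)},k)$ in Recollection \ref{recollect:bockstein}, $F$ kills the elements which involve $\chi$ and sends the others to distinct basis elements. Hence
$$\xi\ =\ a\,\beta(\chi)+\nu\chi,\qquad a\in k,\quad \nu\in\langle\lambda_0,\ldots,\lambda_{s-2}\rangle.$$
If $\nu=0$, then $\beta(\chi)$ vanishes in $H^2(H,k)$, and we take $\mu=\chi$ and $j=0$. If $\nu\ne0$, then $F\nu\ne0$, so some $F^j(F\nu)$ is a nonzero multiple of $\chi$. By \eqref{eqn:bockstein} and $F\chi=0$ we have $\beta(\xi)=-F(\nu)\beta(\chi)$, and this class vanishes in $H^3(H,k)$ because $\xi\in Z$. We take for $\mu$ a suitable scalar multiple of $F\nu$.
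\end{proof}

\begin{thm}
\label{thm:generation}
Let $H$ be an infinitesimal group scheme over an algebraically closed field $k$. If $H$ is not isomorphic to $\bG_{a(s)}$ for any $s\ge0$, then $k\in\cI(H)$.
\end{thm}

\begin{proof}
Suppose first that $H$ has a simple module $V$ of dimension greater than $1$. Since $k$ is algebraically closed, $V_K$ is simple for every $K/k$, and so has no stable line. Proposition \ref{prop:projective} applies to $\bP(V)$.

Suppose next that $H$ has a nontrivial character, with kernel $H'$. Then $H/H'$ is diagonalizable, so $k$ is a summand of $k[H/H']=\ind_{H'}^Hk$.

Suppose next that $H$ has a quotient $\bG_{a(1)}^{\times2}$. By Proposition \ref{prop:projective}, it suffices to make this quotient act on $\bP^{p-1}$ without fixed points. Write $e(z)=\sum_{i<p}z^i/i!$. Given elements $a,b$ of a commutative $k$-algebra $S$ with $a^p=b^p=0$, define operators on $S[x]/x^p$ by
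$$m_af(x)=e(ax)f(x),\qquad \tau_bf(x)=f(x+b).$$
Then $m_am_{a'}=m_{a+a'}$ because $x^p=0$, and clearly $\tau_b\tau_{b'}=\tau_{b+b'}$. Moreover $\tau_bm_a=e(ab)\,m_a\tau_b$ because $a^p=0$. Thus $(a,b)\mapsto m_a\tau_b$ defines a homomorphism $\bG_{a(1)}^{\times2}\to PGL_p$. A fixed line in $K[x]/x^p$ would be stable under multiplication by $x$ and under $d/dx$, as we see by taking $S=K[\epsilon]/\epsilon^2$. Both operators are nilpotent, so both would kill the line. This is impossible, since their commutator is the identity.

If none of these cases occurs, then $k$ is the only simple module, so $H$ is unipotent. Propositions \ref{prop:relation} and \ref{prop:free} then apply.
\end{proof}

\section{Building modules for infinitesimal group schemes}
\label{sec:building}

We now use Theorem \ref{thm:generation} to compare a module with its restrictions to smaller group schemes.

\begin{thm}
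\label{thm:building}
Let $H$ be an infinitesimal group scheme over any field $k$ of characteristic $p$. For an $H$-module $M$ and a class $\cN$ of $H$-modules, the following are equivalent.
\begin{enumerate}
\item $M\in\Loc^\otimes(\cN)$.
\item $M$ is free at every $\pi$-point at which all members of $\cN$ are free.
\end{enumerate}
If $M$ and the members of $\cN$ are finite dimensional, these are also equivalent to:
\begin{enumerate}
\item[(3)] $M$ lies in the thick tensor ideal of $stmod(H)$ generated by $\cN$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (3) implies (1). In the finite dimensional case, (1) implies (3) by Recollection \ref{recollect:triangulated}(2), applied to the modules $N\otimes W$ with $N\in\cN$ and $W$ simple.

The modules free at a $\pi$-point $\alpha$ form a localizing class. This class is an ideal: $\alpha$ factors through $KU$ for a unipotent $U\subset H_K$, and as a $U$-module $N_K\otimes W_K$ has a finite filtration whose layers are sums of copies of $N_K$. Thus (1) implies (2).

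We prove that (2) implies (1) by induction on the order of $H$, for all fields at once. Let $M$ and $\cN$ satisfy (2). We first claim that if the implication holds for a subgroup scheme $H'\subset H_K$, then
\begin{equation}
\label{eqn:transfer}
M\otimes\ind_{H'}^{H_K}V\ \in\ \Loc^\otimes(\cN)\qquad\text{for every $H'$-module $V$.}
\end{equation}
Indeed, $\pi$-points of $H'$ are $\pi$-points of $H$, so the restrictions of $M_K$ and of the $N_K$ to $H'$ satisfy (2). Hence $M_K\otimes_KV$ lies in the localizing class generated by the $N_K\otimes_KW$, with $N\in\cN$ and $W$ an $H'$-module. Apply induction and restriction of scalars. By the tensor identity, $M\otimes\ind_{H'}^{H_K}V$ lies in the localizing class generated by the $N\otimes\ind_{H'}^{H_K}W$. This proves the claim.

\smallskip
\emph{Case 1: $k$ is algebraically closed and $H$ is not of the form $\bG_{a(s)}$.} The modules $X$ with $M\otimes X\in\Loc^\otimes(\cN)$ form a localizing class. It contains $\cI(H)$, by \eqref{eqn:transfer} and the inductive hypothesis. It therefore contains $k$, by Theorem \ref{thm:generation}.

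\smallskip
\emph{Case 2: $k$ is algebraically closed and $H=\bG_{a(s)}$.} If $s=0$, all modules are projective. If $s=1$, then $kH=k[t]/t^p$ and the identity map is a $\pi$-point. If all members of $\cN$ are free, then so is $M$. Otherwise some member of $\cN$ has as a summand a Jordan block $J$ of size less than $p$. Since $\dim J$ is invertible in $k$, the module $k$ is a summand of $J\otimes J^*$, and $\Loc^\otimes(\cN)$ contains every module.

If $s\ge2$, then $kH\simeq k[u_0,\ldots,u_{s-1}]/(u_i^p)$ is also the group algebra of $\bG_{a(1)}^{\times s}$. For an abelian unipotent group scheme, condition (1) depends only on the group algebra by \eqref{eqn:unipotent}. So does condition (2), since every flat map $K[t]/t^p\to KH$ is a $\pi$-point. We may therefore replace $H$ by $\bG_{a(1)}^{\times s}$, which has the same order and falls under Case 1.

\smallskip
\emph{Case 3: $k$ is arbitrary.} Let $K$ be an algebraic closure of $k$. By Cases 1 and 2, we may apply \eqref{eqn:transfer} with $H'=H_K$ and $V=K$. Thus $\Loc^\otimes(\cN)$ contains $M\otimes K$, of which $M$ is a summand.
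\end{proof}

\section{Classifying tensor ideals of $stmod(\bG)$ and $StMod(\bG)$}
\label{sec:classify}

In this section $\bG$ is a linear algebraic group over $k$; the proofs apply to any affine group scheme of finite type. We recall the definitions of \cite{F} and then prove the two classifications together.

\begin{recollect}
\label{recollect:G}
The category $StMod(\bG)$ is the Verdier quotient of $D^b(Mod(\bG))$ by the complexes whose restrictions vanish in $StMod(\Gr)$ for all $r>0$. The category $stmod(\bG)$ is obtained in the same way from $D^b(mod(\bG))$. Restriction gives tensor triangulated functors
$$StMod(\bG)\to StMod(\Gr),\qquad stmod(\bG)\to stmod(\Gr).$$

One sets $\Pi(\bG)=\varinjlim_r\Pi(\Gr)$. Each point is represented by a $\pi$-point $\alpha$ of some $\Gr$, and it lies in the \emph{support} $\Pi(\bG)_{C^\bu}$ if and only if $C^\bu$ is not free at $\alpha$. By Recollections \ref{recollect:pi} and \ref{recollect:triangulated}, this condition is independent of the representative $\alpha$.
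\end{recollect}

\begin{defn}
\label{defn:complete}
For a class $\cS$ of objects of $StMod(\bG)$, let $\cS^\oplus_{(r)}$ be the localizing tensor ideal of $StMod(\Gr)$ generated by the restrictions of the members of $\cS$. For a class $\cS$ of objects of $stmod(\bG)$, let $\cS_{(r)}$ be the thick tensor ideal of $stmod(\Gr)$ generated by these restrictions.

A thick tensor ideal $\cC\subset stmod(\bG)$ is \emph{$(r)$-complete} if it contains every object whose restriction to $\Gr$ lies in $\cC_{(r)}$ for all $r>0$. A triangulated tensor ideal $\tilde\cC\subset StMod(\bG)$ is \emph{localizing} if it is closed under those direct sums which exist in $StMod(\bG)$. It is \emph{$(r)$-complete} if it contains every object whose restriction to $\Gr$ lies in $\tilde\cC^\oplus_{(r)}$ for all $r>0$.

We write $\Pi(\bG,\cS)=\bigcup_{C^\bu\in\cS}\Pi(\bG)_{C^\bu}$. Subsets of this form are called \emph{locally $stmod(\bG)$-realizable} or \emph{locally $StMod(\bG)$-realizable}, according to the category containing $\cS$. For $X\subset\Pi(\bG)$, we denote by $\cC_X\subset stmod(\bG)$ and $\tilde\cC_X\subset StMod(\bG)$ the full subcategories of objects with support contained in $X$.
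\end{defn}

\begin{prop}
\label{prop:completion}
Let $E^\bu$ be an object and $\cS$ a class of objects of $stmod(\bG)$ (respectively, of $StMod(\bG)$). Then $\Pi(\bG)_{E^\bu}\subset\Pi(\bG,\cS)$ if and only if, for every $r>0$, the restriction of $E^\bu$ to $\Gr$ lies in $\cS_{(r)}$ (respectively, in $\cS^\oplus_{(r)}$).
\end{prop}

\begin{proof}
The inclusion of supports says that, for every $r$, the complex $E^\bu$ is free at each $\pi$-point of $\Gr$ at which all members of $\cS$ are free. For a fixed $r$, use Recollection \ref{recollect:triangulated}(1) to replace the restricted complexes by $\Gr$-modules, finite dimensional in the case of $stmod(\bG)$. Then apply Theorem \ref{thm:building}.
\end{proof}

Taking $\cS$ empty, we find in particular that an object with empty support is zero.

\begin{thm}
\label{thm:main}
Let $\bG$ be a linear algebraic group over $k$.
\begin{enumerate}
\item The maps $X\mapsto\cC_X$ and $\cC\mapsto\Pi(\bG,\cC)$ are inverse bijections between the locally $stmod(\bG)$-realizable subsets of $\Pi(\bG)$ and the $(r)$-complete thick tensor ideals of $stmod(\bG)$.
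\item The maps $X\mapsto\tilde\cC_X$ and $\tilde\cC\mapsto\Pi(\bG,\tilde\cC)$ are inverse bijections between the locally $StMod(\bG)$-realizable subsets of $\Pi(\bG)$ and the $(r)$-complete localizing tensor ideals of $StMod(\bG)$.
\end{enumerate}
\end{thm}

\begin{proof}
For a class $\cS$ in $stmod(\bG)$, let $\cS^\vee$ be the intersection over all $r$ of the inverse images of the ideals $\cS_{(r)}$. This is a thick tensor ideal containing $\cS$, and Proposition \ref{prop:completion} says that
$$\cS^\vee\ =\ \cC_{\Pi(\bG,\cS)}.$$
If $\cC$ is $(r)$-complete, then $\cC=\cC^\vee=\cC_{\Pi(\bG,\cC)}$, and $\Pi(\bG,\cC)$ is locally realizable by definition. Conversely, let $X=\Pi(\bG,\cS)$. Then $\cC_X=\cS^\vee$ is a thick tensor ideal containing $\cS$, so that $\Pi(\bG,\cC_X)=X$. Hence $(\cC_X)^\vee=\cC_X$; that is, $\cC_X$ is $(r)$-complete. This proves (1).

The same argument proves (2), once we know that the inverse image of $\cS^\oplus_{(r)}$ is closed under direct sums. The functor $\ind_{\Gr}^{\bG}$ is exact and preserves injectives, and injective $\bG$-modules are injective for every Frobenius kernel \cite[I.3.9, I.4.12, I.5.13]{J}. The adjunction between restriction and induction therefore passes to bounded derived categories and then to their Verdier quotients. So $StMod(\bG)\to StMod(\Gr)$ has a right adjoint, and it preserves all direct sums which exist.
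\end{proof}

\section{Remarks and questions}
\label{sec:remarks}

We first compare Theorem \ref{thm:main}(2) with the wording of \cite[Thm 7.10]{F}. There, completeness is defined using the localizing subcategory generated by the restrictions, and the proof applies the classification of tensor ideals to that subcategory. The following example shows that some tensor condition is needed.

\begin{ex}
\label{ex:tensor}
Let $\bG=\bG_a\times\bG_m$, so that $\bG_{(1)}=\bG_{a(1)}\times\mu_p$. Let $\tilde\cC\subset StMod(\bG)$ consist of the objects whose restriction to $\bG_{(1)}$ lies in $\Loc(k)$. This is a localizing subcategory. It is complete in the sense of \cite{F}, since membership is decided on $\bG_{(1)}$. It contains $k$, so it has the same support as the whole of $StMod(\bG)$. However, the nonzero $\mu_p$-weight spaces of a module in $\Loc(k)$ are projective over $\bG_{a(1)}$, where ``nonzero'' refers to the weight. So $\tilde\cC$ does not contain the character of $\bG_m$ of weight one.
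\end{ex}

\begin{remark}
\label{rem:smooth}
Suppose that $\bG$ is smooth, as is automatic for a reduced group over a perfect field. If $\tilde\cC$ is a tensor ideal, then the localizing subcategory generated by its restrictions to $\Gr$ is already the ideal $\tilde\cC^\oplus_{(r)}$. The two definitions of completeness therefore agree.

To see this, let $\Sigma$ be the $\Gr$-socle of $k[\bG]$. Its formation commutes with extension to a separable closure $k_s$. The dense subgroup $\bG(k_s)$ normalizes $\Gr$ and so preserves $\Sigma\otimes k_s$; hence $\Sigma$ is a $\bG$-submodule. The $\Gr$-module $k[\Gr]$ is a projective quotient of $k[\bG]$, and thus a summand. It follows that every simple $\Gr$-module $W$ is a summand of $\Sigma$. For $C^\bu\in\tilde\cC$, the object $C^\bu_{|\Gr}\otimes W$ is then a summand of the restriction of $C^\bu\otimes\Sigma\in\tilde\cC$. These objects generate $\tilde\cC^\oplus_{(r)}$ as a localizing subcategory.
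\end{remark}

\begin{remark}
\label{rem:finite}
Theorem \ref{thm:building} holds for all finite group schemes by \cite{BIKP}, whereas we have proved only the infinitesimal case, which is all that Theorem \ref{thm:main} requires. Our argument relies on the stability of open subschemes in Proposition \ref{prop:projective} and on the nilpotence of $F$ in Proposition \ref{prop:relation}. Both fail for disconnected group schemes. Is there an equally direct proof in that case?
\end{remark}

\end{document}
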